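\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Traveling waves with fractional order kinetics]{Uniqueness and monotonicity of traveling waves in a free interface problem with fractional order kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar waves of the diffusional-thermal combustion system whose reaction rate is $Y^\alpha F(T)$ above an ignition temperature $\theta$, with $0\le\alpha\le1$ and $F$ non-decreasing. A wave exists for every Lewis number, and its trailing interface is finite exactly when $\alpha<1$. We prove that the wave is unique if the Lewis number is at least $1/2$. This threshold is sharp: for every smaller Lewis number and every $\alpha\in(0,1]$, some non-decreasing $F$ carries three waves. Uniqueness also holds for all Lewis numbers if $\theta\ge1/2$. For stepwise kinetics, we prove the conjecture of Matson, Brauner and Gordon that the speed decreases with the ignition temperature, the reaction order and the inverse Lewis number. We also show that the trailing interface is monotone in each parameter, and we find its exact blow-up rate as $\alpha\to1$.
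\end{abstract}
\maketitle

\section{Introduction and Main Results}

In the constant-density approximation, the normalized temperature $T$ of a premixed flame and the concentration $Y$ of its deficient reactant solve
\begin{equation}\label{pde}
T_t=\Delta T+W(T,Y),\qquad Y_t=\Lambda\Delta Y-W(T,Y),
\end{equation}
where $1/\Lambda>0$ is the Lewis number. We consider the rates
\[
W(T,Y)=Y^\alpha F(T)H(T-\theta),\qquad \alpha\ge0,\quad 0<\theta<1 .
\]
Here $H$ is the Heaviside function, and $Y^0$ means the indicator of $\{Y>0\}$. We always assume that
\begin{equation}\label{hyp}
F\in C^2([\theta,1]),\qquad F\text{ is non-decreasing},\qquad F>0\text{ on }(\theta,1].
\end{equation}
This covers the Arrhenius law $F(T)=e^{-E/(T+T_0)}$ and the stepwise kinetics $F\equiv1$.

A \emph{traveling wave} is a triplet $(c,u,v)$, where $c>0$ and $u,v:\R\to[0,1]$ are $C^1$ functions of $\xi=x+ct$ with locally Lipschitz derivatives, such that
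\begin{equation}\label{tw}
\begin{cases}
u_{\xi\xi}-cu_\xi=-W(u,v),\quad \Lambda v_{\xi\xi}-cv_\xi=W(u,v)\quad\text{a.e.},\\
(u,v)(-\infty)=(0,1),\quad (u,v)(+\infty)=(1,0).
\end{cases}
\end{equation}
As we shall see, $u$ takes the value $\theta$ exactly once. We place this \emph{ignition interface} at $\xi=0$. The \emph{trailing interface} is $R=\sup\{\xi: v(\xi)>0\}\in(0,+\infty]$.

Earlier work falls into two groups.

(i) \emph{Stepwise kinetics.} The orders $0$ and $1$ are explicit (see \cite{BGKS,BRSZ}). For $\alpha=0$, one has $c=R=c_0$, the positive root of
\begin{equation}\label{zero}
\theta c_0^2=1-e^{-c_0^2}.
\end{equation}
For $\alpha=1$, one has $R=+\infty$ and
\begin{equation}\label{one}
c^{-2}=\mu+\Lambda\mu^2,\qquad \mu=\frac{\theta}{1-\theta}.
\end{equation}
For $0<\alpha<1$, Brauner, Roussarie, Shang and Zhang \cite[Theorem 1.1]{BRSZ} constructed a wave with $R<+\infty$. They showed that $R\to c_0$ as $\alpha\to0$ and $R\to+\infty$ as $\alpha\to1$. Matson, Brauner and Gordon \cite{MBG} proved that this wave is unique. From formal asymptotics and numerics, they conjectured that $c$ is decreasing in each of $\theta$, $\alpha$ and $\Lambda$.

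(ii) \emph{Temperature-dependent kinetics.} For positive integer orders, existence is due to Berestycki, Nicolaenko and Scheurer \cite{BNS}. Kanel' \cite{Ka} proved uniqueness for $\alpha=1$ and $\Lambda\le1$. For $\Lambda>1$, Bonnet \cite{Bo} found a rate with three waves, so some restriction on the rate is needed. For non-decreasing $F$, uniqueness when $\alpha=1$ and $\Lambda>1$ is recorded as an open question in \cite[Section 1]{MBG}. Related recent papers treat rates without ignition threshold at high activation energy \cite{Je}, the family of waves for general smooth rates \cite{Mi}, and fractional orders in the Rosales--Majda model \cite{BJR}.

Our first result extends the existence theorem of \cite{BRSZ} to all rates satisfying \eqref{hyp}, and it determines the values of $\Lambda$ for which the uniqueness question has a positive answer.

\begin{theorem}\label{thmA}
Let $0\le\alpha\le1$ and $\Lambda>0$.
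\begin{enumerate}
\item[(i)] For every $\theta\in(0,1)$ and every $F$ satisfying \eqref{hyp}, there is a traveling wave. Every wave has $R<+\infty$ if $\alpha<1$, and $R=+\infty$ if $\alpha=1$.
\item[(ii)] If $\Lambda\le2$, or if $\theta\ge1/2$, the wave $(c,u,v)$ is unique.
\item[(iii)] If $\Lambda>2$ and $\alpha>0$, there exist $\theta\in(0,1/2)$ and a smooth, positive, non-decreasing $F$ for which \eqref{tw} has at least three waves with different speeds.
\end{enumerate}
\end{theorem}

The existence of multiple waves is Bonnet's discovery. The point of (iii) is that it occurs with monotone $F$ as soon as $\Lambda>2$, so that the constant $2$ in (ii) is optimal. We do not claim that the bound $\theta\ge1/2$ is optimal.

Our second result proves the conjecture of \cite{MBG} and sharpens the assertions of \cite{BRSZ} on the trailing interface.

\begin{theorem}\label{thmB}
Let $F\equiv1$. For all $\alpha\ge0$, $0<\theta<1$ and $\Lambda>0$, there is a unique traveling wave, and the following hold.
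\begin{enumerate}
\item[(i)] The speed $c$ is continuous in $(\alpha,\theta,\Lambda)$ and strictly decreasing in $\theta$ and in $\alpha$. If $\alpha>0$, then $c$ is strictly decreasing in $\Lambda$, while $\Lambda^{\alpha/2}c$ is strictly increasing in $\Lambda$.
\item[(ii)] $R<+\infty$ if and only if $\alpha<1$. For $0\le\alpha<1$, $R$ is continuous, strictly decreasing in $\theta$ and strictly increasing in $\alpha$. For $0<\alpha<1$, it is strictly increasing in $\Lambda$.
\item[(iii)] As $\alpha\downarrow0$, $c$ increases to $c_0$ and $R$ decreases to $c_0$. With $\mu=\theta/(1-\theta)$,
\begin{equation}\label{rate}
\lim_{\alpha\uparrow1}(1-\alpha)R=\sqrt{\mu+\Lambda\mu^2}\,\Big[\frac1\mu+\Lambda\log\Big(1+\frac1{\Lambda\mu}\Big)\Big].
\end{equation}
\end{enumerate}
\end{theorem}

For $0<\alpha<1$, the uniqueness in Theorem \ref{thmB} is the theorem of \cite{MBG}, and the monotonicity of $c$ in $\theta$ can be read off from its proof. Bounds for $R$ of order $(1-\alpha)^{-1}$, with different upper and lower constants, are in \cite{BRSZ}.

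\medskip
We proceed as follows. In Section \ref{s2} we rewrite \eqref{tw} as a one-phase problem with the temperature as independent variable. This reduction is classical; see \cite{Ka}, and \cite{Mi} for the same phase variables. In Section \ref{s3} we construct, for each speed, the only trajectory leaving the burnt state. Uniqueness then depends on the sign of the derivative of this trajectory with respect to the speed.

For $\Lambda\le1$, that sign follows from a comparison principle, as in Kanel's theorem. For $\Lambda>1$ the comparison principle is lost. Section \ref{s4} collects the inequalities that replace it, and Section \ref{s5} uses them to build an explicit invariant region for the linearized system. Section \ref{s5} also contains the counterexample. Section \ref{s6} treats stepwise kinetics through a scalar first-order equation, and Section \ref{s7} treats the limits $\alpha\to0$ and $\alpha\to1$. The appendix states the form of the unstable manifold theorem that we use.

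\section{Equivalence with a one-phase problem}\label{s2}

In this section $\alpha\ge0$ is arbitrary. Given a wave, set
\[
\lambda=c^{-2},\qquad \tau=-c\xi,\qquad w=1-u,\qquad m=\lambda W(u,v),
\]
and let a dot denote $d/d\tau$. Thus $\tau$ runs from the burnt gas to the fresh gas, and $\ddot w+\dot w=\Lambda\ddot v+\dot v=m\ge0$.

The functions $\dot w+w$ and $\Lambda\dot v+v$ are monotone. Averaging them over unit intervals shows that they tend to $0$ at $-\infty$ and to $1$ at $+\infty$. They have the same derivative, so they coincide. Calling their common value $z$, we obtain
\begin{equation}\label{sys}
\dot z=m,\qquad \dot w=z-w=:q,\qquad \Lambda\dot v=z-v .
\end{equation}
At a given time $\tau$, write $\av{h}=\int_0^\infty h(s)\,m(\tau-s)\,ds$. Integration of \eqref{sys} gives
\begin{equation}\label{rep}
z=\av{1},\qquad q=\av{e^{-s}},\qquad w=\av{1-e^{-s}},\qquad v=\av{1-e^{-s/\Lambda}} .
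\end{equation}
Hence $w,v,q,\dot v$ are positive wherever $z>0$, and they vanish elsewhere. In particular, $u=\theta$ at exactly one point, which we take to be $\tau=0$. Then $\{z>0\}=(-L,+\infty)$ with $L=cR$. Since $m=0$ for $\tau>0$, we have $z(0)=1$, that is, $q(0)=\theta$.

On $(-L,0]$ we may use $w$ as independent variable:
\begin{equation}\label{ode}
q\,\frac{dq}{dw}=m-q,\qquad \Lambda q\,\frac{dv}{dw}=q+w-v,\qquad m=\lambda v^\alpha F(1-w).
\end{equation}
We call \emph{trajectory} a solution $(q,v)$ of \eqref{ode} on an interval $(0,w_1)$ which is positive and tends to $(0,0)$ as $w\to0$. On any trajectory we define the time by $d\tau=dw/q$ and we set $z=q+w$. Then \eqref{sys} and \eqref{rep} hold, with $m$ extended by $0$ if the initial time is finite.

\begin{proposition}\label{equiv}
Traveling waves with speed $\lambda^{-1/2}$ correspond one-to-one to trajectories on $(0,1-\theta)$ such that $q(1-\theta)=\theta$. Moreover,
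\begin{equation}\label{length}
cR=\int_0^{1-\theta}\frac{dw}{q}.
\end{equation}
\end{proposition}

\begin{proof}
One direction has just been proved. Conversely, take such a trajectory, with $\tau=0$ at $w=1-\theta$. Put $w=v=0$ before its initial time, if that time is finite. For $\tau>0$, put $w=1-\theta e^{-\tau}$ and $v=1-(1-v(0))e^{-\tau/\Lambda}$. These functions are $C^1$ because $z(0)=1$. They take values in $[0,1]$ by \eqref{rep}, and they solve \eqref{tw}.
\end{proof}

\begin{lemma}\label{apriori}
On every trajectory, $v$ lies between $w$ and $w/\Lambda$. With $M(w)=\int_0^w m\,dw$, one has
\[
q\le\sqrt{2M}\le q+w .
\]
\end{lemma}

\begin{proof}
The function $1-e^{-s/\Lambda}$ lies between $1-e^{-s}$ and $(1-e^{-s})/\Lambda$, so the first claim follows from \eqref{rep}. For the second, note that $\frac{d}{dw}\frac{q^2}2=m-q\le m$ and $\frac{d}{dw}\frac{z^2}2=\frac zq\,m\ge m$.
\end{proof}

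\section{The trajectory leaving the burnt state ($c$ fixed)}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume $0\le\alpha\le1$. We extend $F$ as a $C^2$ function slightly beyond $T=1$.

\begin{proposition}\label{traj}
For each $\lambda>0$ there is exactly one trajectory on $(0,1-\theta)$, and it is of class $C^1$ in $\lambda$. As $w\to0$, the ratio $q/w^{(1+\alpha)/2}$ has a finite positive limit. The derivatives at fixed $w$,
\[
X=\lambda\,\partial_\lambda\log q,\qquad N=-\lambda\,\partial_\lambda\log v,
\]
have finite limits $X_0>0$ and $N_0<1/2$ as $w\to0$.
\end{proposition}

\begin{proof}
(i) \emph{Local theory for $\alpha<1$.} Put $\omega=w^{(1-\alpha)/2}$, $Q=q/w^{(1+\alpha)/2}$ and $V=v/w$. With a prime for $d/d(\log w)$, system \eqref{ode} becomes
\begin{gather*}
w'=w,\qquad \omega'=\tfrac{1-\alpha}2\,\omega,\\
Q'=\frac{\lambda V^\alpha F(1-w)}{Q}-\omega-\frac{1+\alpha}2Q,\qquad
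V'=\frac1\Lambda\Big(1+\frac{\omega(1-V)}Q\Big)-V .
\end{gather*}
This vector field is $C^2$ near the equilibrium
\[
(0,0,Q_*,1/\Lambda),\qquad Q_*^2=\frac{2\lambda F(1)}{(1+\alpha)\Lambda^\alpha}.
\]
The linearization is triangular, with eigenvalues $1$, $\frac{1-\alpha}2$, $-(1+\alpha)$ and $-1$. By Theorem \ref{umt}, the unstable manifold is a graph over $(w,\omega)$, of class $C^2$ in $(w,\omega,\lambda)$. Its restriction to $\omega=w^{(1-\alpha)/2}$ is a trajectory. Since $Q_*$ is proportional to $\lambda^{1/2}$ and $1/\Lambda$ does not depend on $\lambda$, we get $X_0=1/2$ and $N_0=0$.

Conversely, on any trajectory Lemma \ref{apriori} shows that $M$ is of exact order $w^{1+\alpha}$. Hence $q\sim\sqrt{2M}$ and $w/q\to0$. It follows that $dv/dw\to1/\Lambda$, then that $V\to1/\Lambda$, and then that $Q\to Q_*$. So the trajectory lies on the unstable manifold.

(ii) \emph{Local theory for $\alpha=1$.} Now \eqref{sys} is itself a $C^2$ vector field in $(w,v,z)$. Its eigenvalues at the origin are $-1$ and the two roots of $\Lambda\mu^2+\mu=\lambda F(1)$. Exactly one root $\mu$ is positive. The trajectories are therefore given by the branch $w>0$ of the unstable curve, on which
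\[
\frac qw\to\mu,\qquad \frac vw\to\frac{1+\mu}{1+\Lambda\mu}.
\]
This curve is a graph over $w$, of class $C^2$ in $(w,\lambda)$. So $q/w$ and $v/w$ are $C^1$ in $(w,\lambda)$ up to $w=0$, and differentiation gives
\[
X_0=\frac{1+\Lambda\mu}{1+2\Lambda\mu}>0,\qquad N_0=\frac{(\Lambda-1)\mu}{(1+\mu)(1+2\Lambda\mu)}<\frac12 .
\]

(iii) \emph{Continuation.} On compact subintervals of $(0,1-\theta)$, Lemma \ref{apriori} bounds $q$ from above, and it bounds $v$ and $m$ from above and away from $0$. Since $q$ increases wherever $q<m$, it also stays away from $0$. The trajectory thus extends uniquely to $(0,1-\theta)$, with $C^1$ dependence on $\lambda$.
\end{proof}

The derivative $d(q^2)/dw=2(m-q)$ is bounded, locally uniformly in $\lambda$. Hence
\[
\Theta(\lambda)=\lim_{w\to1-\theta}q(w)
\]
exists and is continuous. Where $\Theta>0$, system \eqref{ode} is regular up to $w=1-\theta$, so $\Theta$ is $C^1$ there and
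\begin{equation}\label{dTheta}
\lambda\,\Theta'(\lambda)=\Theta(\lambda)\,X\big|_{w=1-\theta}.
\end{equation}
By Proposition \ref{equiv}, waves correspond to the roots of $\Theta(\lambda)=\theta$.

\section{Some technical lemmata}\label{s4}

We fix a wave and regard all quantities as functions of $\tau\in(-L,0]$. We shall often use the following fact.

\smallskip
$(*)$ \emph{If $f$ tends to $0$ at the left end of an interval and $\dot f+af\ge0$ with $a\ge0$, then $f\ge0$.}
\smallskip

\noindent Indeed, $f$ is non-decreasing wherever it is negative.

The monotonicity of $F$ enters only through the observation that
\begin{equation}\label{mono}
m/v=\lambda v^{\alpha-1}F(1-w)\quad\text{is non-increasing in }\tau .
\end{equation}

\subsection{The linearized system}
Let $r=m/q\ge0$. Differentiating \eqref{ode} with respect to $\lambda$ and returning to the time $\tau$, we find
\begin{equation}\label{XN}
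\dot X=(1-2r)X+r(1-\alpha N),\qquad \Lambda v\dot N=-zN+(w-v)X .
\end{equation}
In terms of $y=qX$ and $n=vN$, which tend to $0$ as $\tau\to-L$, this reads
\begin{equation}\label{yn}
\dot y+ry=m(1-\alpha N),\qquad \Lambda\dot n+n=(w-v)X .
\end{equation}
Let $\tau_1\in(-L,0]$ be the largest time such that $X>0$ on $(-L,\tau_1)$. It exists because $X_0>0$.

\begin{lemma}\label{lin}
\begin{enumerate}
\item[(a)] If $X(\tau_1)=0$, then $N(\tau_1)\ge1$.
\item[(b)] If $\Lambda\le1$, then $N\le0$ on $(-L,\tau_1)$.
\item[(c)] If $\Lambda\ge1$, then $N\ge0$ and $qX\le z/2$ on $(-L,\tau_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N(\tau_1)<1$, then $\dot X\ge(1-2r)X$ near $\tau_1$, so $X(\tau_1)>0$. This proves (a).

By Lemma \ref{apriori}, $w-v$ has the sign of $\Lambda-1$. The sign of $N$ in (b) and (c) then follows from \eqref{yn} and $(*)$. Finally, if $N\ge0$, the function $f=z/2-y$ satisfies $\dot f+rf\ge\frac m2(\frac zq-1)\ge0$. Hence $f\ge0$.
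\end{proof}

\subsection{Comparison with the diffusivity $2$}
Define
\[
\bar v=\av{1-e^{-s/2}},\qquad\text{so that}\qquad 2\dot{\bar v}=z-\bar v,\quad 0<\bar v<z .
\]
This is the concentration that the same source $m$ would produce with diffusivity $2$.

\begin{lemma}\label{three}
Let $1\le\Lambda\le2$. Then
\[
\text{\rm(a)}\ \ (z-\bar v)^2\le qz,\qquad
\text{\rm(b)}\ \ \Lambda v\le2\bar v\ \text{ and }\ \frac{w-v}{\Lambda v}\le\frac{w-\bar v}{2\bar v},\qquad
\text{\rm(c)}\ \ m\bar v\le qz .
\]
\end{lemma}

\begin{proof}
(a) This is the Cauchy--Schwarz inequality $\av{e^{-s/2}}^2\le\av{e^{-s}}\av1$.

(b) The function $\psi(k)=\av{1-e^{-ks}}$ is increasing and concave, with $\psi(0)=0$, $\psi(1/2)=\bar v$, $\psi(1/\Lambda)=v$ and $\psi(1)=w$. Since $\psi(k)/k$ is non-increasing, $\Lambda v\le2\bar v$.

Let $\Phi(k)=k\psi(1)/\psi(k)-k$. For $1/2\le k\le1$, concavity gives $\psi-k\psi'\ge0$ and $\psi(1)\le\psi+(1-k)\psi'\le\psi+k\psi'$. Therefore
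\[
\Phi'=\frac{\psi(1)(\psi-k\psi')}{\psi^2}-1\le\frac{\psi^2-(k\psi')^2}{\psi^2}-1\le0 .
\]
The second inequality in (b) is $\Phi(1/\Lambda)\le\Phi(1/2)$.

(c) By \eqref{mono}, $m(\tau-s)\ge\frac{m(\tau)}{v(\tau)}v(\tau-s)$ for all $s\ge0$. Hence, by \eqref{rep} and Fubini's theorem,
\[
q\ge\frac mv\int_0^\infty e^{-s}v(\tau-s)\,ds=\frac mv\av{g},
\qquad\text{where}\quad g'+g=1-e^{-s/\Lambda},\quad g(0)=0 .
\]
The function $j(s)=(1-e^{-s/\Lambda})(1-e^{-s/2})$ vanishes at $0$. Since $\Lambda\le2$, it satisfies
\[
j'+j-(1-e^{-s/\Lambda})=\frac{e^{-s/\Lambda-s/2}}{2\Lambda}\Big[2(e^{s/2}-1)-\Lambda(e^{s/\Lambda}-1)\Big]\le0 .
\]
Thus $g\ge j$. Both factors of $j$ are increasing, so Chebyshev's integral inequality gives $\av1\av j\ge v\bar v$. We conclude that $qz\ge m\bar v$.
\end{proof}

\subsection{High ignition temperatures}
The next proof begins by showing that $v$ is log-concave. For $F\equiv1$, this property was found in \cite{MBG}.

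\begin{lemma}\label{high}
If $\Lambda\ge1$ and $\theta\ge1/2$, then $z\le e\,q$ on $(-L,0]$.
\end{lemma}

\begin{proof}
Let $\ell=\dot v/v$, so that $z=(1+\Lambda\ell)v$ and $\Lambda\dot\ell=m/v-\ell-\Lambda\ell^2$. Fix $\tau_0$, and let $k\ge0$ solve $\Lambda k^2+k=(m/v)(\tau_0)$. By \eqref{mono}, the function $f=\dot v-kv$ satisfies
\[
\Lambda\dot f+(1+\Lambda k)f=m-(\Lambda k^2+k)v\ge0\qquad\text{on }(-L,\tau_0].
\]
By $(*)$ we get $\ell(\tau_0)\ge k$, and so $\dot\ell(\tau_0)\le0$. Thus $\ell$ is non-increasing, and $v(-s)\le v(0)e^{-\ell(0)s}$ for $s\ge0$.

From $\dot w+w=\Lambda\dot v+v$ we deduce
\[
1-\theta=w(0)=\Lambda v(0)-(\Lambda-1)\int_0^\infty e^{-s}v(-s)\,ds\ge v(0)\,\frac{1+\Lambda\ell(0)}{1+\ell(0)}=\frac1{1+\ell(0)} .
\]
Hence $\ell\ge\ell(0)\ge1$ throughout. Jensen's inequality now gives
\[
\frac qz\ge\Big(\frac{\av{e^{-s/\Lambda}}}{z}\Big)^{\Lambda}=\Big(1+\frac1{\Lambda\ell}\Big)^{-\Lambda}\ge e^{-1/\ell}\ge e^{-1}.\qedhere
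\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{s5}

\subsection{Existence}
By Lemma \ref{apriori}, $M(1-\theta)/\lambda$ lies between two positive constants independent of $\lambda$. The same lemma then gives
\begin{equation}\label{ends}
\Theta(\lambda)\to0\ \text{ as }\lambda\to0,\qquad \Theta(\lambda)\to+\infty\ \text{ as }\lambda\to+\infty .
\end{equation}
So $\Theta(\lambda)=\theta$ has a root. Near $w=0$, $q$ is of exact order $w^{(1+\alpha)/2}$. The integral \eqref{length} therefore converges if and only if $\alpha<1$. This proves (i).

\subsection{Uniqueness}
It suffices to prove that $X(0)>0$ for every wave. Indeed, by \eqref{dTheta} we then have $\Theta'>0$ at every root of $\Theta=\theta$, and a continuous function with this property has at most one root. Suppose, on the contrary, that $X(\tau_1)=0$. In each of three cases we show that $N(\tau_1)<1$, which contradicts Lemma \ref{lin}(a).

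\smallskip
\emph{Case $\Lambda\le1$.} Here $N(\tau_1)\le0$ by Lemma \ref{lin}(b).

\smallskip
\emph{Case $\Lambda\ge1$ and $\theta\ge1/2$.} By Lemmas \ref{lin}(c) and \ref{high}, on $(-L,\tau_1)$ we have
\[
\Lambda\dot n+n\le wX\le\frac z2\Big(\frac zq-1\Big)\le\frac{e-1}2\,(\Lambda\dot v+v).
\]
By $(*)$, $N\le(e-1)/2<1$.

\smallskip
\emph{Case $1\le\Lambda\le2$.} On $(-L,\tau_1)$, put
\[
\nu=\frac{\bar v}z,\qquad \eta=1-\nu,\qquad \chi=\frac qz,\qquad S=\sqrt X,\qquad \sigma=\eta S,\qquad b=\frac1{\sqrt2}.
\]
Then $0<\nu<1$, $\dot\eta=-\eta/2+\nu r\chi$ and $(w-\bar v)/z=\eta-\chi$. Lemmas \ref{lin}(c) and \ref{three}(a),(c) give
\begin{equation}\label{constraints}
0\le r\le\frac1\nu,\qquad \eta-\chi\le\eta-\eta^2=\nu\eta,\qquad \sigma^2\le\chi X\le b^2 .
\end{equation}
Since $X,N\ge0$, Lemma \ref{three}(b) and \eqref{XN} give
\begin{equation}\label{Nineq}
2\nu\dot N\le-N+(\eta-\chi)X .
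\end{equation}

We claim that, on $(-L,\tau_1)$,
\begin{equation}\label{barrier}
N<h:=\frac34+b\sqrt X-\frac{\eta X}2=\frac34+S\Big(b-\frac\sigma2\Big).
\end{equation}
This holds near $-L$, because $h\ge3/4$ and $N_0<1/2$. Suppose that it fails for the first time at some $\tau<\tau_1$. At that time $N=h$ and $\dot h-\dot N\le0$.

We have $\partial_Xh=(b-\sigma)/(2S)\ge0$ and $\alpha N\le h$. So \eqref{XN} and \eqref{Nineq} yield $2\nu(\dot h-\dot N)\ge D(r)$, where
\[
D(r)=\nu\,\frac{b-\sigma}{S}\Big[(1-2r)X+r(1-h)\Big]+\nu X\Big(\frac\eta2-\nu r\chi\Big)+h-(\eta-\chi)X .
\]
With the other quantities held fixed, $D$ is affine in $r$. It is thus enough to check that it is positive at $r=0$ and at $r=1/\nu$.

At $r=0$, the bound $(\eta-\chi)X\le\nu\sigma S$ from \eqref{constraints} gives
\[
D(0)\ge\frac34+S\Big[(1+\nu)b-\frac{1+3\nu}2\,\sigma\Big]\ge\frac34 .
\]
At $r=1/\nu$, we use $\nu-2=-(1+\eta)$ and $\eta S=\sigma$ to write
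\begin{align*}
D(1/\nu)={}&-(S+\sigma)(b-\sigma)+\frac{b-\sigma}{4S}-(b-\sigma)\Big(b-\frac\sigma2\Big)\\
&+\frac{\sigma S-\sigma^2}2+\eta\chi X+\frac34+bS-\frac32\sigma S .
\end{align*}
The terms in $bS$, $\sigma S$ and $\sigma^2$ cancel. Since $b^2=1/2$, what remains is
\[
D(1/\nu)=\frac14+\frac{b\sigma}2+\frac{b-\sigma}{4S}+\eta\chi X>0 .
\]
Hence $\dot h-\dot N>0$, a contradiction, and \eqref{barrier} is proved. Letting $\tau\to\tau_1$, we obtain $N(\tau_1)\le3/4$. This completes the proof of (ii).

\subsection{Non-uniqueness for $\Lambda>2$}
Let $0<\alpha\le1$. Write $\rho(w)$ in place of $F(1-w)$ in \eqref{ode}, allow $w$ to range over $(0,+\infty)$, and take $\lambda=1$. We first find a non-increasing $\rho$ for which $X$ becomes negative.

Start with $\rho\equiv1$, and fix $w_*>0$ so small that $X>0$ on $(0,w_*]$. At $w_*$ we have $y>0$ and $n\ge0$, by \eqref{yn} and $(*)$. For $w>w_*$, take $\rho=\varepsilon\in(0,1)$. Move the origin of time to the point $w=w_*$. The values of $q,v,y,n$ at $\tau=0$ do not depend on $\varepsilon$.

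For $\tau>0$ we have
\[
m=\varepsilon v^\alpha,\qquad \dot m=\alpha m\dot v/v,\qquad \Lambda\ddot v=m-\dot v,\qquad \Lambda\dot v=q+w-v .
\]
Put $J=mn+\dot v\,y$. These relations and \eqref{yn} give the two identities
\begin{equation}\label{J}
\dot J+\frac J\Lambda=m\dot v,\qquad
\frac{d}{d\tau}\big(e^\tau v^{-\alpha}qy\big)=e^\tau v^{-\alpha}q\Big(m-\frac{\alpha J}{v}\Big).
\end{equation}
The first one implies $J\ge\dot v(0)y(0)\,e^{-\tau/\Lambda}$.

Since $\Lambda>2$, we can choose $\gamma$ such that
\[
\frac{\Lambda}{\Lambda-1}<\gamma<\Lambda .
\]
Let $\tau_\varepsilon=\gamma\log(1/\varepsilon)$, and let $K$ denote positive constants independent of $\varepsilon$. From $\dot z\le\varepsilon(1+z)$ and $\dot q=m-q$, we get on $[0,\tau_\varepsilon]$
\[
v(0)\le v\le z\le K,\qquad m\le K\varepsilon,\qquad q\ge\varepsilon/K .
\]
On this interval $e^{-\tau/\Lambda}\ge\varepsilon^{\gamma/\Lambda}$, and $\varepsilon=o(\varepsilon^{\gamma/\Lambda})$. For small $\varepsilon$, the right-hand side of the second identity in \eqref{J} is therefore at most $-\varepsilon e^{(1-1/\Lambda)\tau}/K$. Integrating, we find
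\[
e^{\tau}v^{-\alpha}qy\,\Big|_{\tau=\tau_\varepsilon}\le K-\frac1K\,\varepsilon^{\,1-\gamma(1-1/\Lambda)} .
\]
The last exponent is negative. So we can fix $\varepsilon$ such that $X<0$ at $w_1=w(\tau_\varepsilon)$.

On $[w_*,w_1]$, system \eqref{ode} and its linearization are regular. Their solutions depend continuously on $\rho$ in the $L^1$ norm, for $\varepsilon\le\rho\le1$. Hence $X(w_1)<0$ persists when the jump of $\rho$ is replaced by a smooth non-increasing transition on a short interval to the right of $w_*$.

With this smooth $\rho$, set
\[
z_1=q(w_1)+w_1,\qquad \theta=\frac{q(w_1)}{z_1},\qquad F(T)=z_1^{\alpha-1}\rho\big(z_1(1-T)\big).
\]
Dividing $w,q,v$ by $z_1$ maps the trajectories for $\rho$ to the trajectories for $F$, with the same $\lambda$ and the same $X$. It sends $w_1$ to $1-\theta$. Thus $\Theta(1)=\theta$ and $\Theta'(1)<0$. By \eqref{ends}, the equation $\Theta=\theta$ has a further root in $(0,1)$ and another in $(1,+\infty)$. Finally, $\theta<1/2$ by (ii). The proof of Theorem \ref{thmA} is complete. \qed

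\begin{remark}\rm
The jump of $W$ at $T=\theta$ plays no role in this example. Lowering $F$ on $[\theta,\theta+\delta]$ changes $\Theta(\lambda)^2$ by $O(\delta)$, so the three sign changes of $\Theta-\theta$ persist for small $\delta$. One may therefore take $F(T)H(T-\theta)$ smooth and non-decreasing on $[0,1]$.
\end{remark}

\section{The scalar problem for stepwise kinetics}\label{s6}

From now on, $F\equiv1$ and $\alpha\ge0$. We take $z\in(0,1]$ as independent variable. By \eqref{sys}, the concentration solves
\begin{equation}\label{scalar}
\Lambda\lambda v^\alpha\,\frac{dv}{dz}=z-v,\qquad v(0)=0 .
\end{equation}
Put $m=\lambda v^\alpha$ and $s(z)=-\tau=\int_z^1d\zeta/m(\zeta)$. By \eqref{rep}, the condition $q(0)=\theta$ and the position of the trailing interface read
\begin{equation}\label{G}
G(\alpha,\Lambda,\lambda):=\int_0^1e^{-s(z)}\,dz=\theta,\qquad cR=s(0).
\end{equation}
Conversely, a positive solution of \eqref{scalar} with $G=\theta$ gives a wave: define $w$ by \eqref{rep} and apply Proposition \ref{equiv}.

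In terms of $P=\Lambda\lambda v^{1+\alpha}/(1+\alpha)$, equation \eqref{scalar} is
\[
\frac{dP}{dz}=z-\Big(\frac{(1+\alpha)P_+}{\Lambda\lambda}\Big)^{1/(1+\alpha)},\qquad P(0)=0 .
\]
The right-hand side is continuous and non-increasing in $P$. Hence there is a unique solution on $[0,1]$, and it depends continuously on $(\alpha,\Lambda,\lambda)$. It is positive for $z>0$, since $dP/dz=z$ wherever $P\le0$. It follows that $G$ is continuous.

\subsection{Comparison lemmata}

\begin{lemma}\label{comp}
Let $\tilde v\in C([0,1])\cap C^1((0,1])$ be positive on $(0,1]$, with $\tilde v(0)=0$. Define its defect by
\[
\delta=z-\tilde v-\Lambda\lambda\tilde v^\alpha\,\frac{d\tilde v}{dz}.
\]
\begin{enumerate}
\item[(a)] If $\delta>0$ on $(0,1)$, then $v>\tilde v$ on $(0,1]$. If $\delta<0$ on $(0,1)$, then $v<\tilde v$ on $(0,1]$.
\item[(b)] If $\delta/z$ is strictly decreasing, there is $z_0\in[0,1]$ such that $v>\tilde v$ on $(0,z_0)$ and $v<\tilde v$ on $(z_0,1)$.
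\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=\Lambda\lambda(v^{1+\alpha}-\tilde v^{1+\alpha})/(1+\alpha)$ satisfies $f'=\delta-(v-\tilde v)=\delta-af$, where $a$ is positive and continuous on $(0,1]$. With $\beta=\exp(-\int_z^1a)\in(0,1]$, we get $(\beta f)'=\beta\delta$, and $\beta f\to0$ as $z\to0$. This gives (a). In case (b), $\beta f$ first increases and then decreases, where either phase may be absent.
\end{proof}

Taking $\tilde v=z$ shows that $v<z$. Hence $v$ is strictly increasing in $z$.

\begin{lemma}\label{mon}
Fix $z\in(0,1]$. Then $m(z)$ is strictly increasing in $\lambda$, and it tends to $+\infty$ as $\lambda\to+\infty$. It is strictly decreasing in $\alpha$ and, if $\alpha>0$, in $\Lambda$.

If $\alpha<1$, then $m(z)/\sqrt\lambda$ is strictly increasing in $\lambda$, and $v(z)/z$ is strictly increasing in $z$.
\end{lemma}

\begin{proof}
(i) A solution of \eqref{scalar} has positive defect in the equation with a smaller value of $\Lambda\lambda$. So $v(z)$ is strictly decreasing in $\Lambda\lambda$, which proves the claim on $\Lambda$. It also shows that $P=\int_0^z(\zeta-v)\,d\zeta$ is strictly increasing in $\lambda$. Moreover $P\le1/2$, so $v\to0$ as $\lambda\to+\infty$. The claims on $\lambda$ now follow from
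\[
m=\frac{(1+\alpha)P}{\Lambda v},\qquad \frac{m^2}\lambda=\frac{(1+\alpha)P}{\Lambda v^{1-\alpha}} .
\]

(ii) For $0<k<1$, the function $v(kz)/k$ solves \eqref{scalar} with $\lambda k^{\alpha-1}$ in place of $\lambda$. If $\alpha<1$, part (i) gives $v(kz)/k<v(z)$. Hence $v/z$ is strictly increasing.

(iii) Let $v_1,v_2$ be the solutions for $(\alpha_1,\Lambda,\lambda_1)$ and $(\alpha_2,\Lambda,\lambda_2)$, with $0<\alpha_1<\alpha_2$. Put
\[
\gamma=\alpha_2/\alpha_1,\qquad K=(\lambda_2/\lambda_1)^{1/\alpha_1},\qquad \tilde v=Kv_2^\gamma,
\]
so that $\lambda_1\tilde v^{\alpha_1}=m_2$. The defect of $\tilde v$ in the equation for $v_1$ is $\delta=z-Kv_2^\gamma-K\gamma v_2^{\gamma-1}(z-v_2)$. That is,
\begin{equation}\label{defA}
\frac\delta z=1-Kz^{\gamma-1}\varphi\Big(\frac{v_2}z\Big),\qquad \varphi(t)=\gamma t^{\gamma-1}-(\gamma-1)t^\gamma .
\end{equation}
The function $\varphi$ increases strictly from $0$ to $1$ on $[0,1]$. If $\lambda_1=\lambda_2$, then $K=1$ and $\delta>0$. Hence $v_1>\tilde v$, which means $m_1>m_2$. If $\alpha_1=0$, the same inequality holds because $v_2<1$.
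\end{proof}

\subsection{The speed}
By Lemma \ref{mon}, $G$ is strictly increasing in $\lambda$. It is strictly decreasing in $\alpha$ and, if $\alpha>0$, in $\Lambda$.

Since $m\le\lambda$, we have $G\le\lambda$. Since $m$ is non-decreasing in $z$, we have $s(z)\le1/m(z)$, so $G\to1$ as $\lambda\to+\infty$. The equation $G=\theta$ therefore has a unique root $\lambda$, which is continuous in $(\alpha,\theta,\Lambda)$. This root is strictly increasing in $\theta$, in $\alpha$ and, if $\alpha>0$, in $\Lambda$. As $c=\lambda^{-1/2}$, the conjecture of \cite{MBG} follows.

Next, consider two waves with the same $\theta$, the same $\alpha>0$, and $\Lambda_1<\Lambda_2$. Put $K=(\lambda_2/\lambda_1)^{1/\alpha}$ and $\tilde v=Kv_2$, so that again $\lambda_1\tilde v^\alpha=m_2$. The defect of $\tilde v$ in the equation for $v_1$ satisfies
\begin{equation}\label{defL}
\frac\delta z=1-K\Big[\frac{\Lambda_1}{\Lambda_2}+\Big(1-\frac{\Lambda_1}{\Lambda_2}\Big)\frac{v_2}z\Big].
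\end{equation}
If $K\ge\Lambda_2/\Lambda_1$, then $\delta<0$ and so $m_1<m_2$. This is impossible, because both waves have $G=\theta$. Hence $K<\Lambda_2/\Lambda_1$, that is, $\Lambda_1^{\alpha/2}c_1<\Lambda_2^{\alpha/2}c_2$. This proves Theorem \ref{thmB}(i).

\subsection{The trailing interface}
By \eqref{G},
\begin{equation}\label{R}
R=\int_0^1\frac{\sqrt\lambda}{m(z)}\,dz .
\end{equation}
If $\alpha\ge1$, then $m\le\lambda z$ and $R=+\infty$.

Let $\alpha<1$. Then $v(z)\le v(1)z$, so $P\ge(1-v(1))z^2/2$. It follows that $1/m\le Cz^{-2\alpha/(1+\alpha)}$, where $C$ is locally uniform in the parameters. Thus $R$ is finite, and it is continuous by dominated convergence. By \eqref{R} and Lemma \ref{mon}, $R$ is strictly decreasing in $\lambda$, and hence in $\theta$.

Now compare two waves with the same $\theta$, in one of two situations:
\begin{itemize}
\item $0\le\alpha_1<\alpha_2<1$, with the same $\Lambda$;
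\item $\Lambda_1<\Lambda_2$, with the same $\alpha\in(0,1)$.
\end{itemize}
Since $v_2/z$ is strictly increasing, the function $\delta/z$ in \eqref{defA}, respectively \eqref{defL}, is strictly decreasing. By Lemma \ref{comp}(b), there is $z_0\in[0,1]$ such that
\[
m_1>m_2\ \text{ on }(0,z_0),\qquad m_1<m_2\ \text{ on }(z_0,1).
\]
This also holds when $\alpha_1=0$, because $m_1$ is then constant and $m_2$ is strictly increasing.

Consequently, $s_2-s_1$ decreases strictly on $(0,z_0)$, increases strictly on $(z_0,1)$, and vanishes at $z=1$. If $s_2(0)\le s_1(0)$, we would have $s_2<s_1$ on $(0,1)$. That contradicts $\int_0^1e^{-s_1}dz=\int_0^1e^{-s_2}dz=\theta$. So $c_2R_2>c_1R_1$. Since $c_2<c_1$, we get $R_2>R_1$. This proves Theorem \ref{thmB}(ii).

\section{Limit cases}\label{s7}

\subsection{Limit $\alpha\to0$}
For $\alpha=0$ we have $m=\lambda$ and $s=c^2(1-z)$. Then \eqref{G} reduces to \eqref{zero} and $R=c$. The first assertion of Theorem \ref{thmB}(iii) now follows from the continuity and monotonicity proved in Section \ref{s6}.

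\subsection{Limit $\alpha\to1$}
For $\alpha=1$, write $\lambda=\mu+\Lambda\mu^2$ with $\mu>0$. Then $v=z/(1+\Lambda\mu)$, $m=\mu z$ and $G=\mu/(1+\mu)$, which gives \eqref{one}. Let $v_0$ be the concentration at the ignition interface $z=1$. By continuity, as $\alpha\to1$,
\begin{equation}\label{conv}
\lambda\to\mu+\Lambda\mu^2,\qquad v_0\to\frac1{1+\Lambda\mu},\qquad\text{where }\mu=\frac\theta{1-\theta}.
\end{equation}

Let $0<\alpha<1$, and regard $p=z-v=\Lambda\dot v$ as a function of $v\in(0,v_0]$. Then
\begin{equation}\label{p}
pp'+p=\Lambda\lambda v^\alpha,\qquad p(0^+)=0,\qquad cR=\Lambda\int_0^{v_0}\frac{dv}p .
\end{equation}
For $a>0$, let $r_a(v)$ be the positive root of $ar^2+r=\Lambda\lambda v^{\alpha-1}$, and put $p_a=vr_a$. Then $p_a\le\Lambda\lambda v^\alpha$, so $p_a(0^+)=0$. Differentiation gives
\begin{equation}\label{ra}
vr_a'=-(1-\alpha)\,r_a\,\frac{ar_a+1}{2ar_a+1},\qquad\text{whence}\qquad \alpha r_a\le p_a'\le r_a .
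\end{equation}
Choosing $a=1$ and $a=\alpha$, we obtain
\[
p_1p_1'+p_1\le\Lambda\lambda v^\alpha\le p_\alpha p_\alpha'+p_\alpha .
\]
Applying $(*)$ to $p^2-p_1^2$ and to $p_\alpha^2-p^2$ yields $p_1\le p\le p_\alpha$.

By \eqref{ra}, the substitution $r=r_a(v)$ gives
\[
(1-\alpha)\int_0^{v_0}\frac{dv}{p_a}=\int_{r_a(v_0)}^\infty\frac{2ar+1}{r^2(ar+1)}\,dr
=\frac1{r_a(v_0)}+a\log\Big(1+\frac1{a\,r_a(v_0)}\Big)=:I_a .
\]
Together with \eqref{p}, this shows that
\[
\Lambda I_\alpha\le(1-\alpha)\,cR\le\Lambda I_1\qquad\text{for all }0<\alpha<1 .
\]
By \eqref{conv}, $\Lambda\lambda v_0^{\alpha-1}\to(\Lambda\mu)^2+\Lambda\mu$ as $\alpha\to1$. So $r_1(v_0)$ and $r_\alpha(v_0)$ both tend to $\Lambda\mu$, and both bounds tend to
\[
\frac1\mu+\Lambda\log\Big(1+\frac1{\Lambda\mu}\Big).
\]
Since $1/c\to\sqrt{\mu+\Lambda\mu^2}$, formula \eqref{rate} follows. The proof of Theorem \ref{thmB} is complete. \qed

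\appendix
\section{About the unstable manifold theorem}

Proposition \ref{traj} uses the following standard result (see, e.g., \cite{HPS}).

\begin{theorem}\label{umt}
Let $Z_\lambda$ be a vector field on an open subset of $\R^d$, of class $C^2$ jointly in the point and in the parameter $\lambda$. Let $O_\lambda$ be a continuous family of hyperbolic equilibria. Assume that, for $\lambda=\lambda_0$, the unstable subspace projects isomorphically onto the first $k$ coordinates.

Then there is a neighborhood $U$ of $O_{\lambda_0}$ with the following properties for $\lambda$ near $\lambda_0$. The points whose backward orbit stays in $U$ form a graph over the first $k$ coordinates, of class $C^2$ jointly in these coordinates and $\lambda$. This graph is tangent at $O_\lambda$ to the unstable subspace, and the backward orbit of each of its points tends to $O_\lambda$.
\end{theorem}

\end{document}
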